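\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\cA{{\cal A}}
\newcommand\e{{\varepsilon}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\bbz{{\mathbb Z}}
\newcommand\fdem{$\Box$}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{frontmatter}

\title{Typical orbits of expanding Collatz-type maps beyond the Terras range with applications to the $5x+1$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the iterates of an integer $n$ under a Collatz-type map which expands on average, the basic example being the $5x+1$ map. The random walk model of such an orbit is classical for the first $\log_2 n$ steps, by which time the binary digits of $n$ are used up. We prove that, for all but $O(x^{1-c})$ integers $n\le x$, the model gives the correct growth rate and the correct frequencies of residues during $2\log_2 n$ steps. In particular, the $5x+1$ orbit of almost every integer $n$, and of almost every prime $n$, climbs above $n^{1.3219}$, whereas the classical range gives the exponent $1.1609$. The result also covers all maps $qx+1$ with odd $q\ge5$ and Collatz's original permutation.
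\end{abstract}

\end{frontmatter}

\section{Introduction}

A Collatz-type map is a map of the integers which is affine on residue classes. One fixes a modulus $d\ge2$, positive integers $q_0,\dots,q_{d-1}$ coprime to $d$, and integers $r_a\equiv -q_aa \pmod d$, and puts
\begin{equation}
\label{map}
T(n):=\frac{q_an+r_a}{d}\qquad\hbox{if } n\equiv a \pmod d .
\end{equation}
The problem is to describe the orbit $T^t(n)$, $t\ge0$, of a typical large integer $n$. If the successive residues were independent and uniform, then $\ln T^t(n)$ would be close to a random walk and $T^t(n)$ would be of order $n\rho^t$, where
$$
\rho:=(q_0\cdots q_{d-1})^{1/d}/d .
$$
The best known cases are the maps $qx+1$, which send an even $n$ to $n/2$ and an odd $n$ to $(qn+1)/2$. For them $\rho=\sqrt q/2$, so that $3x+1$ contracts on average and $5x+1$ expands.

This paper deals with the expanding case. {\bf We suppose} that $\rho>1$ and that there are integers $\kappa_a$ such that
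\begin{equation}
\label{relation}
q_0^{\kappa_0}\cdots q_{d-1}^{\kappa_{d-1}}=1,\qquad g:=\kappa_0+\dots+\kappa_{d-1}\ge1 .
\end{equation}
The latter condition is automatic when one of the multipliers equals $1$.

For $\rho>1$ it is conjectured that almost all orbits diverge and are uniformly distributed modulo every power of $d$, see Matthews and Watts \cite{MW} and, for the maps $qx+1$, \cite{Cr, Vo, KL}. The rigorous basis of this conjecture is the theorem of Terras \cite{Te} and Everett \cite{Ev}, valid for all maps (\ref{map}) by \cite{MW}: when $n$ runs over $d^L$ consecutive integers, the first $L$ residues of the orbit are exactly independent and uniform. It justifies the model for $t\le\log_dn$. We call this the Terras range.

In the contracting case much more is known. For $3x+1$ the Terras range gives Korec's bound $\min_tT^t(n)\le n^{0.7925}$ for almost all $n$, \cite{Ko}. Tao \cite{Tao} proved that almost all orbits, in logarithmic density, attain almost bounded values, and his theorem was extended to other contracting maps in \cite{GGM}. Inselmann \cite{In} showed that $T^t(n)=n^{1+o(1)}\rho^t$ for almost all $n$ along the whole descent. These proofs restart the argument from the points already reached, which fill a shorter interval densely enough.

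An expanding map does not allow such a restart. After $L$ steps of $5x+1$ the integers below $2^L$ are scattered over a range of length about $2^{1.16L}$. This range contains about $2^{1.13L}$ integers for which at most $40\%$ of the next $L$ steps are odd, so that the orbit goes down. Counting alone does not prevent all our points from being of this kind. Divergence from most starting points has been obtained for a real-variable analogue, where the starting point has infinitely many random digits, \cite{Real}. For integer orbits of $5x+1$ we know of no result confirming the model on a time interval of length $(1+\delta)\log_2n$ with $\delta>0$.

Our aim is to pass this barrier. The main result doubles the range.

\begin{theo}
\label{main}
For every $\e>0$ and $k\ge1$ there is $c>0$ such that all but $O(x^{1-c})$ integers $n\in[1,x]$ have the following property. For every $t\le 2\log_dn$
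\begin{equation}
\label{growth}
n^{1-\e}\rho^t\le T^t(n)\le n^{1+\e}\rho^t
\end{equation}
and, for every integer $b$,
\begin{equation}
\label{freq}
\big|\#\{0\le i<t\colon\ T^i(n)\equiv b \ ({\rm mod}\ d^k)\}-td^{-k}\big|\le\e\ln n .
\end{equation}
\end{theo}

Because of the power saving, the conclusion also holds for almost all primes. The theorem follows from the next statement, which says that, on the exponential scale, $T^L$ acts on $d^L$ consecutive integers like a permutation modulo $d^L$.

\begin{theo}
\label{perm}
For every $\gamma>0$ there are $c>0$ and $L_0$ with the following property. If $L\ge L_0$, $I$ is any set of $d^L$ consecutive integers, and $B\subset\bbz/d^L$ has at most $d^{(1-\gamma)L}$ elements, then
$$
\#\{n\in I\colon\ T^L(n)\bmod d^L\in B\}\le d^{(1-c)L}.
$$
\end{theo}

We stress that the divergence conjecture itself remains open: our method stops at the time $2\log_dn$, see Remark \ref{stop}.

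The proof treats the orbit as a solution of an affine recursion and studies the entropy of the associated perpetuity modulo $d^{2L}$. Several of its tools come from elsewhere. Lemma \ref{proj} is a finite version of Kaufman's proof \cite{Ka} of Marstrand's projection theorem, with the powers of $d$ playing the role of directions, as in Host \cite{Ho}. The passage from short words to long ones follows the local entropy averages of Hochman and Shmerkin \cite{HS}. We then compare a segment of the orbit with a noise which is either absent or uniform; comparisons of this type are familiar in information theory, cf. Samorodnitsky \cite{Sa}. The arithmetic input is Evertse's inequality \cite{Evs}, a consequence of the $p$-adic Subspace Theorem. The power saving comes from the blowing-up argument of \cite{AGK}.

\smallskip
The paper is organized as follows. Section \ref{prel} fixes the notation and collects elementary facts. In Section \ref{reduc} we deduce Theorem \ref{main} from Theorem \ref{perm}. Section \ref{offset} shows that adding the offset of a random word removes a fixed fraction of the entropy deficit of any distribution. Section \ref{perp} estimates the entropy of the perpetuity and ends with the proof of Theorem \ref{perm} and comments on its scope. Examples are given in Section \ref{examples}. The Diophantine statement which we need is proved in Section \ref{app} (Appendix).

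\section{Preliminaries on words and entropy}
\label{prel}

\noindent
{\bf Standing assumption.} {\em The multipliers $q_a$ are positive and coprime to $d$, $\rho>1$, and (\ref{relation}) holds.}

\medskip
Put
$$
Q:=q_0\cdots q_{d-1},\quad h:=\ln d,\quad \chi:=\frac{\ln Q}{d},\quad \beta:=\frac h\chi,\quad D:=d^g,\quad r:=\max_a|r_a| .
$$
Thus $\rho=e^{\chi-h}$ and $0<\beta<1$. Constants $C,C_0,C_1$ depend only on $T$, and $C$ may change from line to line.

Let $\cA:=\{0,\dots,d-1\}$. For a word $w=w_1\dots w_t$ in this alphabet, of length $|w|=t$, we define its {\it weight} and its {\it offset} by
$$
M(w):=q_{w_1}\cdots q_{w_t},\qquad c(w):=\sum_{i=1}^tr_{w_i}d^{i-1}M(w_{i+1}\dots w_t).
$$
The weight divides $Q^t$. The ratio
\begin{equation}
\label{Y}
Y(w):=\frac{c(w)}{M(w)}=\sum_{i=1}^t\frac{r_{w_i}d^{i-1}}{M(w_1\dots w_i)}
\end{equation}
is a partial sum of a perpetuity. For a concatenation of two words
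\begin{equation}
\label{concat}
c(vv')=M(v')c(v)+d^{|v|}c(v'),\qquad Y(vv')=Y(v)+\frac{d^{|v|}}{M(v)}Y(v').
\end{equation}
The {\it itinerary} of length $t$ of an integer $n$ is the word with $w_i\equiv T^{i-1}(n)\pmod d$. The first lemma is the classical coding result of \cite{Te, Ev, MW}.

\begin{lemm}
\label{coding}
If $w$ is the itinerary of length $t$ of $n$, then
\begin{equation}
\label{solution}
d^tT^t(n)=M(w)n+c(w)=M(w)\big(n+Y(w)\big).
\end{equation}
The itinerary defines a bijection between $\bbz/d^t$ and $\cA^t$. A word of given length is determined by its weight and its offset.
\end{lemm}
\noindent
{\sl Proof.} The formula follows by induction. As $M(w)$ is coprime to $d$, it shows that the pair $(M(w),c(w))$ determines $n$ modulo $d^t$. Hence any $d^t$ consecutive integers have distinct itineraries, which therefore exhaust $\cA^t$. In particular, $n$ and $n+d^t$ have the same itinerary. Both remaining assertions follow. \fdem

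\smallskip
The relation (\ref{relation}) is used only through the next lemma.

\begin{lemm}
\label{tv}
Let $\pi_t$ be the law of $M(v)$ for $v$ uniform on $\cA^t$. The total variation distance between $\pi_t$ and $\pi_{t+g}$ tends to zero as $t\to\infty$.
\end{lemm}
\noindent
{\sl Proof.} Let $N^t=(N^t_a)$ be the vector of letter counts of $v$ and let $\kappa=(\kappa_a)$. Uniformly over the vectors $(n_a)$ with sum $t$ and $|n_a-t/d|\le t^{2/3}$,
$$
\frac{\P(N^{t+g}=(n_a)+\kappa)}{\P(N^t=(n_a))}=\frac{(t+g)!}{t!\,d^g}\prod_a\frac{n_a!}{(n_a+\kappa_a)!}\to1 .
$$
The probability that $N^t$ is such a vector tends to one. So the distance between the laws of $N^t+\kappa$ and $N^{t+g}$ tends to zero. By (\ref{relation}), adding $\kappa$ to the counts does not change the weight. \fdem

\begin{lemm}
\label{order}
If $m$ divides a power of $Q$, then the multiplicative order of $D$ modulo $m$ is at least $m/C_0$.
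\end{lemm}
\noindent
{\sl Proof.} Let $p$ be a prime divisor of $Q$ and let $\nu_p$ be the $p$-adic valuation. Lifting the exponent, we have
$$
\nu_p(D^s-1)\le \nu_p(D^{2(p-1)s}-1)=\nu_p(D^{2(p-1)}-1)+\nu_p(s).
$$
Thus $m\mid D^s-1$ implies that $m\le C_0s$. \fdem

\smallskip
We write $H(X)$ for the Shannon entropy, in natural logarithms, of a random variable with finitely many values. We use without comment the chain rule, subadditivity, the fact that conditioning does not increase entropy, and the inequality $H(X+Z)\ge H(X)$ for independent elements of an abelian group.

We also need the bounded differences inequality, \cite{McD}. Let $f$ be a function of $n$ independent random variables which changes by at most $b$ when one of them is changed. Then for $y\ge0$
\begin{equation}
\label{mcd}
\max\big\{\P(f-\E f\ge y),\ \P(f-\E f\le-y)\big\}\le e^{-2y^2/(nb^2)} .
\end{equation}

\section{Growth of orbits: a reduction}
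\label{reduc}

\begin{lemm}
\label{reduction}
Theorem \ref{perm} implies Theorem \ref{main}.
\end{lemm}
\noindent
{\sl Proof.} Fix a small $\eta>0$. Call a word of length $L$ regular if, for every $t\le L$ and every word $z$ of length $1$ or $k$, the number of occurrences of $z$ among its first $t$ letters differs from $td^{-|z|}$ by at most $\eta L$. By (\ref{mcd}) and the union bound there is $\gamma>0$ such that, for large $L$, at most $d^{(1-\gamma)L}$ words are not regular. Let $B\subset\bbz/d^L$ correspond to these words under the bijection of Lemma \ref{coding}.

By Theorem \ref{perm}, for all but $d^{(1-\gamma)L}+d^{(1-c)L}$ integers $n$ with $d^{L-1}\le n<d^L$, neither $n$ nor $T^L(n)$ lies in $B$ modulo $d^L$. Take such an $n$. Its itinerary $w$ of length $2L$ consists of two regular words, and $2\log_dn<2L$.

The class of $T^i(n)$ modulo $d^k$ is coded by the $k$ letters of the itinerary which follow the position $i$. So the left-hand side of (\ref{freq}) is at most $2\eta L+2k$. The bound for single letters gives
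$$
|\ln M(w_1\dots w_t)-\chi t|\le 2\eta L\ln Q,\qquad t\le2L .
$$
Since $\chi>h$, it follows from (\ref{Y}) that $|Y(w_1\dots w_t)|\le CQ^{2\eta L}$, which is at most $n/2$ if $\eta$ is small and $L$ is large. Now (\ref{solution}) yields
$$
\tfrac12Q^{-2\eta L}n\rho^t\le T^t(n)\le\tfrac32Q^{2\eta L}n\rho^t .
$$
For $\eta$ small in terms of $\e$ and for large $L$ we get (\ref{growth}) and (\ref{freq}). It remains to sum the numbers of exceptions over $L\le1+\log_dx$. \fdem

\section{Entropy of the offset}
\label{offset}

For a random variable $X$ with values in $\bbz/m$ put
$$
\Phi_m(X):=(1-\beta)H(X)+\beta\ln m .
$$
This is the average entropy obtained if $X$ is replaced by a uniform variable with probability $\beta$ and is left alone otherwise. We are going to show that adding the offset of a long random word of weight $m$ is almost as effective, whatever the law of $X$.

Let $\cA^t_m$ be the set of words of length $t$ and weight $m$. When it is not empty, take $v$ uniform on $\cA^t_m$ and put $Z:=c(v)\bmod m$. Let $\Lambda_t$ be the order of $D$ modulo $Q^t$. Define
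\begin{align*}
\delta_t(m)&:=\max_X\big[\Phi_m(X)-H(X+Z)\big],\\
\bar\delta_t(m)&:=\max_X\Big[\Phi_m(X)-\frac1{\Lambda_t}\sum_{i=0}^{\Lambda_t-1}H(X+D^iZ)\Big],
\end{align*}
where $X$ is independent of $Z$ and has an arbitrary law on $\bbz/m$. Both quantities lie in $[0,\ln m]$. They do not change if $Z$ is multiplied by a unit of $\bbz/m$, because $X$ can be multiplied by the same unit.

\begin{prop}
\label{defect}
If $v$ is uniform on $\cA^R$, then $\E\,\delta_R(M(v))=o(R)$ as $R\to\infty$.
\end{prop}

We first treat the averaged quantity $\bar\delta_t$. Let $\tau(m)$ denote the number of divisors of $m$.

\begin{lemm}
\label{proj}
Let $m\mid Q^t$, let $X$ and $Z$ be any independent random variables in $\bbz/m$, and let
$$
F(z):=\max_{l\mid m}\ l^\beta\,\P(Z\equiv z\ ({\rm mod}\ l)).
$$
Then
$$
\frac1{\Lambda_t}\sum_{i=0}^{\Lambda_t-1}H(X+D^iZ)\ge\Phi_m(X)-\E\ln F(Z)-\ln(C_0\tau(m)).
$$
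\end{lemm}
\noindent
{\sl Proof.} Let $\psi(x,z)$ be the average over $i$ of $\P(X+D^iZ=x+D^iz)$. By the Jensen inequality the left-hand side is at least $-\E\ln\psi(X,Z)$.

Consider the equation $x'-x=D^i(z-z')$ in $\bbz/m$ and put $l:=\gcd(z-z',m)$. The equation can hold only if $x'\equiv x\pmod l$, and then it determines $D^i$ modulo $m/l$. By Lemma \ref{order} it holds for a proportion at most $C_0l/m$ of the indices $i$. With $p_l(x):=\P(X\equiv x\ ({\rm mod}\ l))$ we obtain that
$$
\psi(x,z)\le C_0\sum_{l\mid m}\frac lm\,p_l(x)F(z)l^{-\beta}=C_0F(z)m^{-\beta}\sum_{l\mid m}\Big(\frac lm\Big)^{1-\beta}p_l(x).
$$
As $p_l\le p_l^{1-\beta}$, it follows that on the support of $X$
$$
\psi(x,z)\le C_0F(z)m^{-\beta}p_m(x)^{1-\beta}\sum_{l\mid m}\theta_l(x)^{1-\beta},\qquad \theta_l:=\frac{l\,p_l}{m\,p_m}.
$$
We have $\E\,\theta_l(X)\le(l/m)\sum_{x\in\bbz/m}p_l(x)=1$. Hence, by the Jensen inequality again, $\E\ln\sum_l\theta_l(X)^{1-\beta}\le\ln\tau(m)$. Since $-\E\ln p_m(X)=H(X)$, the lemma follows. \fdem

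\begin{lemm}
\label{averaged}
If $v$ is uniform on $\cA^t$, then $\E\,\bar\delta_t(M(v))=o(t)$ as $t\to\infty$.
\end{lemm}
\noindent
{\sl Proof.} For $w\in\cA^t$ put
$$
F_t(w):=\max_{l\mid M(w)}\ l^\beta\,\P\big(c(v)\equiv c(w)\ ({\rm mod}\ l)\ \big|\ M(v)=M(w)\big).
$$
The number $\tau_t:=\tau(Q^t)$ grows polynomially, and Lemma \ref{proj} gives
$$
\E\,\bar\delta_t(M(v))\le\E\ln F_t(v)+\ln(C_0\tau_t).
$$
Since $0\le\ln F_t\le t\ln Q$, it suffices to prove that $t^{-1}\ln F_t(v)\to0$ in probability.

Fix $\eta>0$. Denote by $v^{(s)}$ the suffix of $v$ of length $s$, and by $\Gamma$ the event that $M(v^{(s)})\le e^{\chi s+\eta t}$ for all $s\le t$. By (\ref{mcd}), $\P(\Gamma)\to1$. As $\chi>h$, we have on $\Gamma$
\begin{equation}
\label{size}
|c(v^{(s)})|\le r\sum_{i=0}^{s-1}d^{s-1-i}e^{\chi i+\eta t}\le Ce^{\chi s+\eta t}.
\end{equation}

Let $l\mid Q^t$ and $l\le e^{(\chi+\eta)t}$; on $\Gamma$ all divisors of $M(v)$ are of this kind. Take $s:=\min\{t,\lfloor\chi^{-1}\ln l\rfloor\}$. Then $e^{\chi s}\le l\le e^{\chi(s+1)+\eta t}$, whence
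$$
d^{-s}=e^{-\beta\chi s}\le l^{-\beta}e^{\chi+\eta t}.
$$
Fix the first $t-s$ letters of $v$ and one of the at most $\tau_t$ values of $M(v^{(s)})$. By (\ref{concat}), a congruence $c(v)\equiv z\pmod l$ then determines $c(v^{(s)})$ modulo $l$. By (\ref{size}) this leaves, on $\Gamma$, at most $Ce^{\eta t}$ values for the integer $c(v^{(s)})$. Each value corresponds to at most one suffix, by Lemma \ref{coding}. Therefore, for large $t$ and all such $l$ and all $z$,
\begin{equation}
\label{frost}
\P\big(\Gamma,\ c(v)\equiv z\ ({\rm mod}\ l)\big)\le C\tau_te^{\eta t}d^{-s}\le l^{-\beta}e^{3\eta t}.
\end{equation}

Call a class modulo $l$ heavy if $c(v)$ falls in it with probability greater than $l^{-\beta}e^{4\eta t}$. There are at most $l^\beta e^{-4\eta t}$ heavy classes. By (\ref{frost}), the probability that $\Gamma$ occurs and $c(v)$ lies in a heavy class modulo some divisor of $M(v)$ is at most $\tau_te^{-\eta t}$. The probability that $\pi_t(\{M(v)\})<e^{-\eta t}$ is also at most $\tau_te^{-\eta t}$. On the part of $\Gamma$ outside these two events $F_t(v)\le e^{5\eta t}$. Since $\eta$ is arbitrary, the proof is complete. \fdem

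\smallskip
The next lemma shows that the errors add up under concatenation.

\begin{lemm}
\label{chain}
Let $v_1,\dots,v_J$ be independent words, $v_j$ being uniform on $\cA^t_{m_j}$. Put $v:=v_1\dots v_J$ and $m:=m_1\cdots m_J$. Let $X$ be a random variable in $\bbz/m$ independent of $v$, and let $u$ be an integer coprime to $Q$. Then
\begin{align}
\label{chain1}
H(X+uc(v))&\ge\Phi_m(X)-\sum_{j=1}^J\delta_t(m_j),\\
\label{chain2}
\frac1{\Lambda_t}\sum_{i=0}^{\Lambda_t-1}H(X+uD^ic(v))&\ge\Phi_m(X)-\sum_{j=1}^J\bar\delta_t(m_j).
\end{align}
\end{lemm}
\noindent
{\sl Proof.} Put $n_j:=m_{j+1}\cdots m_J$, so that $n_0=m$ and $n_J=1$. We can write
$$
X=\sum_{j=1}^Jn_jX_j,\quad 0\le X_j<m_j,\qquad c(v)=\sum_{j=1}^Jn_jd^{(j-1)t}c(v_j).
$$
Let $S:=X+uc(v)$. The residue $S\bmod n_j$ is a function of $(X_i,v_i)_{i>j}$. When these variables are given, $S\bmod n_{j-1}$ is in one-to-one correspondence with $X_j+ud^{(j-1)t}c(v_j)\bmod m_j$. The words $v_i$, $i>j$, are independent of $(X,v_j)$. Therefore
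\begin{align*}
H(S)&=\sum_{j=1}^JH(S\bmod n_{j-1}\,|\,S\bmod n_j)\\
&\ge\sum_{j=1}^JH\big(X_j+ud^{(j-1)t}c(v_j)\bmod m_j\,\big|\,X_{j+1},\dots,X_J\big).
\end{align*}
Applying the definition of $\delta_t(m_j)$ to the conditional laws of $X_j$, we bound the $j$th term from below by
$$
(1-\beta)H(X_j|X_{j+1},\dots,X_J)+\beta\ln m_j-\delta_t(m_j).
$$
Summation gives (\ref{chain1}). To get (\ref{chain2}), replace $u$ by $uD^i$ in the bound for $H(S)$, average over $i$, and use the definition of $\bar\delta_t(m_j)$. This is legitimate because the conditional laws of $X_j$ do not depend on $i$. \fdem

\medskip
\noindent
{\sl Proof of Proposition \ref{defect}.} The average over the multipliers $D^i$ will be produced by cutting the same word in $\Lambda_t$ different ways.

Fix positive integers $t$ and $b$ and put $\Lambda:=\Lambda_t$. For large $R$ write
$$
R=Jt+b+b'+g\Lambda,\qquad b\le b'<b+t .
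$$
For each weight $m$ of a word of length $R$ choose a law $\mu_m$ on $\bbz/m$ at which the maximum defining $\delta_R(m)$ is attained. Let $X$ have the conditional law $\mu_{M(v)}$ given $v$. Then
\begin{equation}
\label{Edelta}
\E\,\delta_R(M(v))=\E\,\Phi_{M(v)}(\mu_{M(v)})-H\big(X+c(v)\bmod M(v)\,\big|\,M(v)\big).
\end{equation}

For $0\le i<\Lambda$ consider the decomposition $v=v'\,\tilde v\,v''$, $\tilde v=v_1\dots v_J$, with
$$
|v'|=b+gi,\qquad |v_j|=t,\qquad |v''|=b'+g(\Lambda-i).
$$
Let $P_i$ be the law of the vector of weights of $v',v_1,\dots,v_J,v''$. Its coordinates are independent, and only the laws of the first and the last one depend on $i$. By Lemma \ref{tv} the total variation distance between $P_i$ and $P_0$ is at most $\eta_{t,b}$, where $\eta_{t,b}$ does not depend on $i$ or $R$ and tends to zero as $b\to\infty$.

Let $s=(m',m_1,\dots,m_J,m'')$ belong to the support of one of the laws $P_i$. Put $\tilde m:=m_1\cdots m_J$ and $m:=m'\tilde mm''$. Write a variable with the law $\mu_m$ in the form
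$$
X''+m''\tilde X+m''\tilde mX',\qquad 0\le X''<m'',\quad 0\le\tilde X<\tilde m,\quad 0\le X'<m'.
$$
Taking $v_j$ uniform on $\cA^t_{m_j}$, independent of each other and of this variable, we define for every $i$
$$
f_i(s):=H\big(\tilde X+d^bD^ic(\tilde v)\bmod\tilde m\,\big|\,X''\big)\in[0,R\ln Q].
$$

In the $i$th decomposition we have, by (\ref{concat}),
$$
c(v)\equiv d^{|v'\tilde v|}c(v'')+m''d^bD^ic(\tilde v)\pmod{m''\tilde m}.
$$
Condition on the vector of weights, which determines $M(v)$, and also on $X''$ and $v''$. We see that the conditional entropy in (\ref{Edelta}) is at least
\begin{equation}
\label{fi}
\int f_i\,dP_i\ge\int f_i\,dP_0-\eta_{t,b}R\ln Q .
\end{equation}
On the other hand, (\ref{chain2}) applied to the conditional laws of $\tilde X$ gives
\begin{align*}
\frac1\Lambda\sum_{i=0}^{\Lambda-1}f_i(s)&\ge(1-\beta)H(\tilde X|X'')+\beta\ln\tilde m-\sum_j\bar\delta_t(m_j)\\
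&\ge\Phi_m(\mu_m)-\ln(m'm'')-\sum_j\bar\delta_t(m_j).
\end{align*}
Under $P_0$ the product $m$ is distributed as $M(v)$ and each $m_j$ has the law $\pi_t$. Averaging (\ref{fi}) over $i$ and substituting in (\ref{Edelta}), we obtain that
$$
\E\,\delta_R(M(v))\le\frac Rt\int\bar\delta_t\,d\pi_t+(2b+t+g\Lambda)\ln Q+\eta_{t,b}R\ln Q .
$$
Divide by $R$ and let successively $R$, $b$ and $t$ tend to infinity. The result follows from Lemma \ref{averaged}. \fdem

\section{Entropy of the perpetuity}
\label{perp}

The inequality (\ref{chain1}) concerns the offset modulo its own weight. The following lemma transfers it to an arbitrary finite abelian group. It is useful because in the expanding case the offset is not much larger than the weight.

\begin{lemm}
\label{replace}
Let $Z$ be an integer random variable with $|Z|\le Am$, where $A\ge1$. Suppose that $H(X+Z)\ge\Phi_m(X)-\Delta$ for every $X$ in $\bbz/m$ independent of $Z$. Let $G$ be a finite abelian group, $\lambda\in G$, let $V$ be a random element of $G$, and let $U$ be uniform on $\{0,\dots,m-1\}$. If $V$, $U$, $Z$ are independent, then
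$$
H(V+Z\lambda)\ge(1-\beta)H(V)+\beta H(V+U\lambda)-\Delta-\ln(3A).
$$
\end{lemm}
\noindent
{\sl Proof.} Put $W:=V+U\lambda$. The pairs $(W,U)$ and $(V,U)$ determine each other, so
\begin{equation}
\label{UW}
H(U|W)=H(V)+\ln m-H(W).
\end{equation}
Since $V+Z\lambda=W+(Z-U)\lambda$, the pairs $(V+Z\lambda,Z-U)$ and $(W,Z-U)$ also determine each other. The integer $Z-U$ takes at most $3Am$ values. Hence
$$
H(V+Z\lambda)\ge H(W)+H(Z-U|W)-\ln(3Am).
$$
The variable $Z$ is independent of $(U,W)$. We reduce $Z-U$ modulo $m$ and apply the hypothesis to the conditional laws of $-U$ given $W$. This yields
$$
H(Z-U|W)\ge(1-\beta)H(U|W)+\beta\ln m-\Delta ,
$$
and it remains to use (\ref{UW}). \fdem

\medskip
Fix $\e\in(0,1/2)$. Choose an integer $K\ge1/\e$ such that a binomial variable with parameters $(K,\beta)$ is at least $(1-\e)\beta K$ with probability at least $1-\e$. Using Proposition \ref{defect}, choose $R\ge1/\e$ such that $\int\delta_R\,d\pi_R\le\e R/2$.

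Let $w$ be uniform on $\cA^L$, where $L$ is large. Put $J:=\lfloor L/(KR)\rfloor$ and $\ell:=JR$. We cut $w$ into $K$ consecutive {\it windows} $v_1,\dots,v_K$ of length $\ell$, followed by fewer than $KR$ remaining letters. Each window is cut into $J$ {\it cells} of length $R$. Let $\sigma$ be the collection formed by the weights of all cells and by the remaining letters. Given $\sigma$, the cells are independent, and each is uniform on the words of its weight. We write $\P_\sigma$, $\E_\sigma$, $H_\sigma$ for probability, expectation and entropy under this conditional law.

Call a value of $\sigma$ {\it good} if:

$(i)$ the sum of $\delta_R(m)$ over the weights $m$ of all $KJ$ cells is at most $\e L$;

$(ii)$ for every window and every $i\le J$, the logarithm of the product of the weights of its first $i$ cells differs from $\chi iR$ by at most $\e\ell$.

\noindent
By (\ref{mcd}) there is $c_1=c_1(\e)>0$ such that for large $L$
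\begin{equation}
\label{bad}
\P(\sigma\hbox{ is not good})\le e^{-c_1L}.
\end{equation}

As $M(w)$ is coprime to $d$, we may regard $Y(w)$ as an element of the group $G:=\bbz/d^{2L}$. Let $N$ be uniform on $\{0,\dots,d^L-1\}\subset G$ and independent of $w$.

\begin{prop}
\label{full}
There is a constant $C_1$, depending only on $T$, such that for all sufficiently large $L$ and all good $\sigma$
$$
H_\sigma(N+Y(w))\ge2hL-C_1\e L .
$$
\end{prop}
\noindent
{\sl Proof.} Fix a good $\sigma$. The weights $m_j:=M(v_j)$ of the windows are then fixed and the offsets $Z_j:=c(v_j)$ are independent. By (\ref{concat}),
$$
Y(w)=\sum_{j=1}^KZ_j\lambda_j+y_\sigma,\qquad \lambda_j:=\frac{d^{(j-1)\ell}}{m_1\cdots m_j}\in G,
$$
where $y_\sigma$ depends only on $\sigma$. From (\ref{Y}) and $(ii)$ we get the real estimate
$$
\frac{|Z_j|}{m_j}\le rR\sum_{i=0}^{J-1}d^{(i+1)R}e^{-\chi iR+\e\ell}\le A:=C_Re^{\e\ell},
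$$
with $C_R\ge1$ independent of $L$. By (\ref{chain1}) the variable $Z_j$ satisfies the hypothesis of Lemma \ref{replace} with $m=m_j$ and some $\Delta_j$, and $\sum_j\Delta_j\le\e L$ by $(i)$.

Let $U_j$ be uniform on $\{0,\dots,m_j-1\}$, these variables being independent of each other and of $(N,w)$. We apply Lemma \ref{replace} successively for $j=1,\dots,K$, taking as $V$ the sum of all the other terms present at that stage. Each application replaces $Z_j\lambda_j$ by $U_j\lambda_j$ with weight $\beta$ and by zero with weight $1-\beta$. Since $K\ln(3A)\le2\e L$ for large $L$, we arrive at
\begin{equation}
\label{erasure}
H_\sigma(N+Y(w))\ge\sum_{P\subset\{1,\dots,K\}}\beta^{|P|}(1-\beta)^{K-|P|}H_P-3\e L,
\end{equation}
where $H_P:=H\big(N+\sum_{j\in P}U_j\lambda_j\big)$. This quantity increases with $P$, and $H_\emptyset=hL$.

By $(ii)$, $(\chi-\e)\ell\le\ln m_j\le(\chi+\e)\ell$. Put
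$$
k_0:=\Big\lfloor\frac{(1-\e)hK}{\chi+\e}\Big\rfloor\le(1-\e)\beta K .
$$
If $|P|=k_0$, then $\prod_{j\in P}m_j\le d^{(1-\e)L}$. By Lemma \ref{distinct} of the Appendix the sum $N+\sum_{j\in P}U_j\lambda_j$ then determines $N$ and all $U_j$, $j\in P$, provided that $L$ is large in terms of $K$ and $\e$. Consequently,
$$
H_P\ge hL+k_0(\chi-\e)\ell\qquad\hbox{whenever }|P|\ge k_0 .
$$
By the choice of $K$ such sets have total weight at least $1-\e$ in (\ref{erasure}). Finally, $\ell\le\e L$ and $K\ell\ge(1-\e)L$ for large $L$, so that
$$
(1-\e)k_0(\chi-\e)\ell\ge(1-\e)^3\,\frac{\chi-\e}{\chi+\e}\,hL-\chi\e L\ge hL-C\e L .
$$
The proposition is proved. \fdem

\medskip
\noindent
{\bf Proof of Theorems \ref{main} and \ref{perm}.}
By Lemma \ref{reduction} it is enough to prove Theorem \ref{perm}. Take $\e\in(0,1/2)$ with $(C_1+2)\e\le\gamma h/2$ and use the construction above. Let $n(w)$ be the element of $I$ with the itinerary $w$, and let ${\cal B}$ be the set of words $w\in\cA^L$ such that $T^L(n(w))\bmod d^L\in B$. By Lemma \ref{coding} we have to show that $\P(w\in{\cal B})$ is exponentially small in $L$.

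Fix a good $\sigma$ and let ${\cal B}_\sigma$ be the set of words of ${\cal B}$ with this value of $\sigma$. We may suppose that it is not empty. All its words have the same weight $m$, and by (\ref{solution})
$$
N+Y(w)=N-n(w)+d^Lm^{-1}T^L(n(w))\qquad\hbox{in }G .
$$
The difference $N-n(w)$ takes fewer than $2d^L$ values, and the last term depends only on $T^L(n(w))$ modulo $d^L$. Thus, for $w\in{\cal B}_\sigma$, the element $N+Y(w)$ lies in a fixed set of cardinality at most $2d^{(2-\gamma)L}$.

For an arbitrary $w$ with the given $\sigma$, choose a word $w^*\in{\cal B}_\sigma$ which differs from $w$ in the least possible number of cells, and denote this number by $f(w)$. By (\ref{concat}), up to a term depending only on $\sigma$, the element $Y(w)$ is a linear combination of the offsets of the cells with coefficients determined by $\sigma$. So $Y(w)-Y(w^*)$ is determined by the set of cells in which the two words differ and by the contents of these cells in both words. As $KJ\le L/R\le\e L$, this gives
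$$
H_\sigma(Y(w)-Y(w^*))\le KJ\ln2+2hR\,\E_\sigma f\le\e L+2hR\,\E_\sigma f .
$$
We also know that $H_\sigma(N+Y(w^*))\le(2-\gamma)hL+\ln2$. By Proposition \ref{full} and subadditivity,
$$
2hL-C_1\e L\le(2-\gamma)hL+\ln2+\e L+2hR\,\E_\sigma f .
$$
Hence $\E_\sigma f\ge\gamma L/(4R)$ for large $L$. The function $f$ of $KJ$ independent cells changes by at most one when a cell is changed. Therefore (\ref{mcd}) implies that
$$
\P_\sigma(w\in{\cal B})=\P_\sigma(f=0)\le e^{-2(\E_\sigma f)^2/(KJ)}\le e^{-\gamma^2L/(8R)}.
$$
Together with (\ref{bad}) this gives $\P(w\in{\cal B})\le e^{-c_1L}+e^{-\gamma^2L/(8R)}$. None of the constants depends on $I$ or $B$, and the proof is complete. \fdem

\begin{rem}
{\rm The exponents $c$ in both theorems can in principle be computed. The threshold $L_0$ and the constant implied in Theorem \ref{main} are not effective, because Lemma \ref{distinct} rests on the Subspace Theorem.}
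\end{rem}

\begin{rem}
\label{stop}
{\rm The modulus in Theorem \ref{perm} is optimal on the exponential scale. The set $T^L(I)$ has at most $d^L$ elements, so it is exponentially sparse modulo $d^{L'}$ when $L'\ge(1+\delta)L$. Nor can the theorem simply be iterated, since $T^L(I)$ is not an interval. We do not know whether the factor $2$ in Theorem \ref{main} can be increased. The random walk model predicts that any factor is admissible.}
\end{rem}

\section{Examples}
\label{examples}

\noindent
{\bf Example 1.} Let $T$ be the map $qx+1$ with odd $q\ge5$. Here $d=2$, $q_0=1$, $q_1=q$, and (\ref{relation}) holds with $\kappa=(1,0)$. By Theorem \ref{main}, for every $\e>0$ and all but $O(x^{1-c})$ integers $n\le x$,
$$
n^{\log_2q-1-\e}\le T^{\lfloor2\log_2n\rfloor}(n)\le n^{\log_2q-1+\e}.
$$
At the end of the Terras range the exponent is $\frac12\log_2q$. For the $5x+1$ map the exponent of the height known to be reached by almost all orbits is thus raised from $1.1609\ldots$ to $1.3219\ldots$ For $7x+1$ it is raised from $1.4036\ldots$ to $1.8073\ldots$

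\smallskip
\noindent
{\bf Example 2.} Collatz's original permutation, see \cite{La}, is given by
$$
T(3n)=2n,\qquad T(3n+1)=4n+1,\qquad T(3n+2)=4n+3 .
$$
Here $d=3$, the multipliers are $2,4,4$, and $\rho=2^{5/3}/3>1$. No multiplier equals one, but (\ref{relation}) holds with $\kappa=(2,-1,0)$. So almost every orbit has the expected frequencies modulo $3^k$ during $2\log_3n$ steps. At that time its size is $n^{\theta+o(1)}$ with $\theta=\frac{10}3\log_32-1\approx1.103$.

\smallskip
\noindent
{\bf Example 3.} The theorems apply to every expanding map (\ref{map}) with $T(n)=n/d$ for $d\mid n$, whatever the other multipliers are and whether or not $d$ is prime. They do not apply to the map $n\mapsto\lfloor3n/2\rfloor$. Its multipliers are equal, so the weight of a word determines its length and Lemma \ref{tv} fails.

\section{Appendix: sums of integers composed mostly of fixed primes}
\label{app}

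\subsection{Evertse's inequality}

Let $|\cdot|_\infty$ be the usual absolute value and, for a prime $p$, let $|y|_p:=p^{-\nu_p(y)}$. The following is the rational case of Theorem 2 in \cite{Evs}.

\begin{theo}
\label{evertse}
Let $S$ be a finite set consisting of $\infty$ and some primes, and let $n\ge1$ and $\eta>0$. There is $c_0=c_0(S,n,\eta)>0$ with the following property. If $y_1,\dots,y_n$ are integers such that no non-empty subsum of $y_1+\dots+y_n$ vanishes, then for every non-empty $S_0\subset S$
$$
\Big(\prod_{j=1}^n\prod_{p\in S}|y_j|_p\Big)\prod_{p\in S_0}|y_1+\dots+y_n|_p\ge c_0\Big(\prod_{p\in S_0}\max_j|y_j|_p\Big)\Big(\max_j|y_j|_\infty\Big)^{-\eta}.
$$
\end{theo}

\subsection{Distinctness of sums modulo $d^{2L}$}

\begin{lemm}
\label{distinct}
For every $K\ge1$ and $\e>0$ the following holds for all sufficiently large $L$. Let $m_1,\dots,m_K$ be positive integers whose product divides $Q^L$, let $s_1,\dots,s_K\in\{0,\dots,L\}$, and put $\lambda_j:=d^{s_j}/(m_1\cdots m_j)\in\bbz/d^{2L}$. If $P\subset\{1,\dots,K\}$ and $\prod_{j\in P}m_j\le d^{(1-\e)L}$, then the sums
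$$
x_0+\sum_{j\in P}x_j\lambda_j,\qquad 0\le x_0<d^L,\quad 0\le x_j<m_j,
$$
are pairwise distinct in $\bbz/d^{2L}$.
\end{lemm}
\noindent
{\sl Proof.} Suppose that two sums coincide. Taking their difference, we find integers $x_j$, $j\in P\cup\{0\}$, not all zero, with $|x_0|<d^L$, $|x_j|<m_j$ for $j\in P$, and $x_0+\sum_{j\in P}x_j\lambda_j=0$ in $\bbz/d^{2L}$. Let $E$ be the set of indices with $x_j\ne0$. Put $s_0:=0$ and
$$
y_j:=x_jd^{s_j}m_{j+1}\cdots m_K,\qquad j\in E .
$$
Then $d^{2L}$ divides $\sum_{j\in E}y_j$, and $|y_j|\le(dQ)^L$.

No non-empty subsum of these integers vanishes. Indeed, a vanishing subsum would have at least two terms, so its largest index $j$ would be positive. After division by $m_{j+1}\cdots m_K$ all its other terms are multiples of $m_j$. Hence $m_j\mid x_jd^{s_j}$, which is impossible because $m_j$ is coprime to $d$ and $0<|x_j|<m_j$.

We apply Theorem \ref{evertse} with $S$ consisting of $\infty$ and the prime divisors of $dQ$, with $S_0$ the set of prime divisors of $d$, and with $\eta$ defined by $(dQ)^\eta=d^{\e/2}$. Let $i$ be the smallest element of $E$. We have
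$$
\prod_{p\in S}|y_j|_p\le|x_j|,\qquad \prod_{p\in S\setminus S_0}|y_i|_p\le|x_i|d^{s_i},\qquad \prod_{p\in S_0}\Big|\sum_{j\in E}y_j\Big|_p\le d^{-2L}.
$$
On the right-hand side of the inequality of Theorem \ref{evertse} we bound $\max_j|y_j|_p$ from below by $|y_i|_p$, and then cancel $\prod_{p\in S_0}|y_i|_p$. This gives
$$
d^{s_i}\prod_{j\in E}|x_j|\ge c_0\,d^{(2-\e/2)L},
$$
where $c_0>0$ depends only on $T$, $K$ and $\e$. If $i=0$, then $d^{s_i}|x_i|<d^L$. If $i\ge1$, then $E\subset P$ and $d^{s_i}\le d^L$. In both cases the left-hand side is at most $d^L\prod_{j\in P}m_j\le d^{(2-\e)L}$, a contradiction for large $L$. \fdem

\end{document}
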